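\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Ob{\overline\Omega}
\def\ro{\R\times\Ob}
\def\te{\tilde e}

\begin{document}
\title{\textbf{Min-max formul{\ae} for the speeds of pulsating fronts: a proof without sliding}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} We consider pulsating travelling fronts of
$$u_t=\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u+f(z,u),\quad t\in\R,\ z\in\Omega,$$
in a general periodic medium. El Smaily expressed the speed by a min-max and a max-min formula when $f$ is of ``combustion'' type, and the minimal speed by a min-max formula when $f$ is of ``ZFK'' type. We give a short proof of these results. Both combustion formul{\ae}, together with the description of their optimizers, follow from the choice of one shift on a compact set and one application of the strong maximum principle. No maximum principle in half-spaces is needed. The ZFK formula then follows by truncation.

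\tableofcontents

\section{Introduction and main results}

\subsection{The periodic framework}

Min-max formul{\ae} for front speeds go back to Hadeler and Rothe \cite{HR} in one dimension. They were developed by Volpert, Volpert and Volpert \cite{VVV}, Hamel \cite{H99}, and Heinze, Papanicolaou and Stevens \cite{HPS}, and were extended to general periodic media by El Smaily \cite{ES}. Our purpose is to simplify the proof in this last setting, which we now describe. The equation is
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u+f(z,u)&\hbox{in }\R\times\Omega,\\[3pt]
\nu\cdot A\nabla u=0&\hbox{on }\R\times\partial\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outward unit normal.

Let $1\le d\le N$ and write $z=(x,y)\in\R^d\times\R^{N-d}$. Fix $L_1,\dots,L_d>0$. The word \emph{periodic} will mean invariant under $x\mapsto x+k$ for all $k\in\Lambda:=\prod_{i=1}^dL_i\mathbb Z$. The domain $\Omega\subset\R^N$ is nonempty, open, connected, periodic, of class $C^3$, and bounded in the $y$ variables. Its cell is $C=\{z\in\Omega:\ 0<x_i<L_i,\ 1\le i\le d\}$.

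The matrix field $A\in C^{2,\delta}(\Ob)$, where $\delta>0$, is periodic, symmetric and uniformly positive definite. The vector field $q\in C^{1,\delta}(\Ob)$ is periodic, and
\begin{equation}\label{q}
\nabla\cdot q=0\ \hbox{ in }\Omega,\qquad q\cdot\nu=0\ \hbox{ on }\partial\Omega,\qquad\int_Cq_i=0\quad(1\le i\le d).
\end{equation}
The function $f:\Ob\times\R\to[0,\infty)$ is periodic and globally Lipschitz, with Lipschitz constant $K$. It vanishes for $u\notin(0,1)$, and it is nonincreasing in $u\in[1-\rho,1]$ for some $\rho\in(0,1)$. (The sign of $f$ is left implicit in \cite{ES}, but is used there.)

\begin{defin}
The nonlinearity $f$ is of \emph{``combustion''} type if, for some $\theta\in(0,1)$,
$$f=0\ \hbox{ on }\Ob\times[0,\theta],\qquad f(\cdot,u)\not\equiv0\ \hbox{ for each }u\in(\theta,1).$$
It is of \emph{``ZFK''} type if
$$f\in C^{1,\delta}(\Ob\times[0,1]),\qquad f(\cdot,u)\not\equiv0\ \hbox{ for each }u\in(0,1).$$
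The second class contains the ``KPP'' nonlinearities.
\end{defin}

Fix a unit vector $e\in\R^d$ and set $\te=(e,0)\in\R^N$.

\begin{defin}
A \emph{pulsating front} with speed $c\ne0$ in the direction $-e$ is a classical solution $0\le u\le1$ of (\ref{eq}) of the form
$$u(t,z)=\phi(x\cdot e+ct,z),$$
whose \emph{profile} $\phi(s,z)$ is periodic in $x$ and satisfies
\begin{equation}\label{lim}
\phi(-\infty,\cdot)=0,\qquad\phi(+\infty,\cdot)=1\qquad\hbox{uniformly in }\Ob.
\end{equation}
The periodicity of $\phi$ amounts to $u(t+k\cdot e/c,x,y)=u(t,x+k,y)$ for all $k\in\Lambda$.
\end{defin}

The speeds to be computed are defined by the following result.

\begin{thm}[Berestycki, Hamel \cite{BH}]\label{exist}
\emph{(a)} If $f$ is of ``combustion'' type, there is a front with a speed $c(e)>0$ and with $u_t>0$. Every front is a time translate of this one.

\emph{(b)} If $f$ is of ``ZFK'' type, there is $c^*(e)>0$ such that a front with speed $c$ and with $u_t>0$ exists if and only if $c\ge c^*(e)$.
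\end{thm}

\subsection{Main results}

\begin{notation}
For $\varphi=\varphi(s,z)$, set $\varphi^\tau(s,z)=\varphi(s+\tau,z)$ and
$$D\varphi=\nabla_z\varphi+\te\,\varphi_s,\qquad F[\varphi]=D\cdot(AD\varphi)\quad\hbox{in }\mathcal D'(\R\times\Omega).$$
Let $X$ be the vector space of periodic functions $\varphi\in C^1(\ro)$ such that $F[\varphi]\in C(\ro)$ and $\nu\cdot AD\varphi=0$ on $\R\times\partial\Omega$. Let $E$ be the set of $\varphi\in X$ which are of class $C^{1,\mu}$ for all $\mu\in[0,1)$, satisfy (\ref{lim}), and have $\varphi_s>0$ in $\ro$. For $\varphi\in E$, put
$$R\varphi=\frac{F[\varphi]+q\cdot\nabla_z\varphi+f(z,\varphi)}{\varphi_s}+q\cdot\te .$$
\end{notation}

The next two statements are Theorems 1.8 and 1.9 of \cite{ES}.

\begin{thm}\label{comb}
If $f$ is of ``combustion'' type, then
\begin{equation}\label{fcomb}
c(e)=\min_{\varphi\in E}\ \sup_{\ro}R\varphi=\max_{\varphi\in E}\ \inf_{\ro}R\varphi .
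\end{equation}
In both formul{\ae}, the optimizers are exactly the shifts of the profile of the front.
\end{thm}

\begin{thm}\label{zfk}
If $f$ is of ``ZFK'' type, then
\begin{equation}\label{fzfk}
c^*(e)=\min_{\varphi\in E}\ \sup_{\ro}R\varphi .
\end{equation}
The minimum is attained by the profile of any front with speed $c^*(e)$ and by its shifts.
\end{thm}

The proof in \cite{ES} follows the sliding method of Berestycki and Nirenberg \cite{BN}, in the form developed in \cite{BH}; see also \cite{BH2} for later comparison results. It rests on two maximum principles in half-spaces, quoted from \cite{BH}. Both are used to order the front and a test function for large shifts, and both are used again to exclude one of two cases at the critical shift. The strong maximum principle settles the other case.

Here the two functions are never ordered beforehand. We select the shift by looking at a compact slab only. If $w$ is the resulting difference, then $\max w-w$ satisfies a linear differential inequality in the \emph{whole} space, and the strong maximum principle ends the proof. The comparison of translates and the division into three zones are borrowed from \cite{BN,BH}. So is the device of adding a constant to produce a contact point, which underlies the half-space principles of \cite{BH}. What we contribute is the choice of the shift and the single inequality (\ref{key}), which replace these principles and the sliding.

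The truncation in Section \ref{s4} is that of \cite{BH,ES}. We include the short proof that the truncated speeds converge, which \cite{ES} quotes. Thus Sections \ref{s2}--\ref{s4} use only Theorem \ref{exist} and classical parabolic theory, and they contain the whole proof of (\ref{fcomb}) and (\ref{fzfk}).

The word ``any'' in Theorem \ref{zfk} raises a separate question, namely whether every front with speed $c^*(e)$ is increasing in time. The proof in \cite{ES} considers only an increasing one. We answer this question in the Appendix.

\section{Main tools: the moving frame and the strong maximum principle}\label{s2}

For $c\ne0$ and $v\in X$, let
$$L_cv=F[v]+q\cdot Dv-c\,v_s .$$
This operator commutes with shifts in $s$ and annihilates constants. The function $V(t,z)=v(x\cdot e+ct,z)$ satisfies $\nabla V=Dv$ and
\begin{equation}\label{frame}
\nabla\cdot(A\nabla V)+q\cdot\nabla V-V_t=(L_cv)(x\cdot e+ct,z).
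\end{equation}

\begin{lemm}[Strong maximum principle]\label{smp}
Let $c\neq0$, and let $v\in X$ satisfy $v\ge0$ and $L_cv\le Kv$ in $\ro$. If $v$ vanishes at one point, then $v\equiv0$.
\end{lemm}

\begin{proof}
By (\ref{frame}), $V\ge0$ satisfies $V_t-\nabla\cdot(A\nabla V)-q\cdot\nabla V+KV\ge0$, with $\nu\cdot A\nabla V=0$ on the boundary, and $V$ vanishes at some $(t_0,z_0)$. The parabolic strong maximum principle and Hopf's lemma \cite[Chapter 3]{PW} give $V=0$ for $t\le t_0$. Hence $v(s,z)=0$ whenever $(s-x\cdot e)/c\le t_0$. Every point satisfies this condition after a translation of $x$ by a suitable $k\in\Lambda$, so $v\equiv0$ by periodicity.
\end{proof}

\begin{remark}
Above, $V$ is $C^1$ and $\nabla\cdot(A\nabla V)$ is continuous, but $V$ need not be $C^2$ in $z$. This does not affect the classical proofs. They compare $V$ with smooth barriers, and use second derivatives only through the following fact: \emph{if $g\in C^1$ has an interior local minimum at $z_0$ and $\nabla\cdot(A\nabla g)$ is continuous, then $\nabla\cdot(A\nabla g)(z_0)\ge0$.} Indeed, suppose that this value is negative. Adding a small multiple of $|z-z_0|^2$, we may assume that the minimum is strict. For small $\varepsilon>0$, the function $\zeta=(g(z_0)+\varepsilon-g)^+$ then has compact support in a small ball around $z_0$. Integrating over this ball gives the contradiction
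$$0>\int\zeta\,\nabla\cdot(A\nabla g)=\int_{\{\zeta>0\}}A\nabla g\cdot\nabla g\ge0.$$
\end{remark}

We call \emph{transition} a function of $X$ which has values in $(0,1)$ and satisfies (\ref{lim}). Every $\varphi\in E$ is a transition, and
\begin{equation}\label{LR}
L_c\varphi+f(z,\varphi)=(R\varphi-c)\,\varphi_s .
\end{equation}

Let $u$ be a front with speed $c$ and profile $\phi$. Parabolic estimates, applied to $u$ and to its difference quotients in $t$, show that $u\in C^{1,\mu}(\ro)$ for all $\mu<1$. By (\ref{frame}), $\phi\in X$ and $L_c\phi+f(z,\phi)=0$. Lemma \ref{smp}, applied to $\phi$ and to $1-\phi$, shows that $\phi$ is a transition. If $c>0$ and $u_t>0$, then $\phi\in E$, and (\ref{LR}) gives $R\phi\equiv c$.

\section{The ``combustion'' case}\label{s3}

\subsection{Comparison of a subsolution and a supersolution}

\begin{prop}\label{rigid}
Let $f$ be of ``combustion'' type and let $c\ne0$. If two transitions $\phi$ and $\psi$ satisfy
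$$L_c\phi+f(z,\phi)\ \ge\ 0\ \ge\ L_c\psi+f(z,\psi)\quad\hbox{in }\ro,$$
then $\phi=\psi^\tau$ for some $\tau\in\R$.
\end{prop}

\begin{proof}
Take $B>0$ such that $\phi\le\theta$ for $s\le-B$ and $\phi\ge1-\rho$ for $s\ge B$.

\medskip
\textit{Step 1: the shift.} The slab $S=[-B,B]\times\Ob$ is compact modulo periodicity. The function $\tau\mapsto\max_S(\phi-\psi^\tau)$ is therefore continuous. It tends to $\max_S\phi>0$ as $\tau\to-\infty$, and to $\max_S\phi-1<0$ as $\tau\to+\infty$. Let $\tau$ be its largest zero, and put $w=\phi-\psi^\tau$. Then $\max_Sw=0$. Since $\psi^\sigma\ge\phi$ on $S$ for all $\sigma\ge\tau$, we also have, for $s\ge B$,
$$\psi^\tau(s,z)=\psi^{\tau+s-B}(B,z)\ge\phi(B,z)\ge1-\rho .$$
So at a point where $s\ge-B$ and $w>0$, we have $s>B$ and $1-\rho\le\psi^\tau<\phi$, whence $f(z,\phi)\le f(z,\psi^\tau)$. Where $w\le0$, we use the Lipschitz bound. With $w^-=\max(-w,0)$, this gives
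\begin{equation}\label{ff}
f(z,\phi)-f(z,\psi^\tau)\le Kw^-\qquad\hbox{for }s\ge-B.
\end{equation}

\textit{Step 2: the maximum principle.} Inequality (\ref{ff}) also holds for $s\le-B$, because there $f(z,\phi)=0$. The function $w$ is periodic, vanishes somewhere, and tends to $0$ uniformly as $s\to\pm\infty$. It therefore attains its maximum $M$, and $M\ge0$. The function $v=M-w\in X$ has a zero, and $v\ge w^-$. Hence
\begin{equation}\label{key}
L_cv=L_c\psi^\tau-L_c\phi\le f(z,\phi)-f(z,\psi^\tau)\le Kw^-\le Kv\qquad\hbox{in }\ro.
\end{equation}
By Lemma \ref{smp}, $w\equiv M$. Letting $s\to+\infty$ gives $M=0$.
\end{proof}

\subsection{Proof of formul{\ae} (\ref{fcomb})}

Let $c=c(e)$ and let $\phi\in E$ be the profile of the front. All shifts of $\phi$ belong to $E$ and satisfy $R\phi^\tau\equiv c$.

Let $\varphi\in E$ be such that $\sup R\varphi\le c$ or $\inf R\varphi\ge c$. By (\ref{LR}), $L_c\varphi+f(z,\varphi)$ is everywhere nonpositive or everywhere nonnegative. In either case, Proposition \ref{rigid} shows that $\varphi$ is a shift of $\phi$. Consequently, every other $\varphi\in E$ satisfies
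$$\inf R\varphi<c(e)<\sup R\varphi .$$
This proves Theorem \ref{comb}.\hfill$\Box$

\begin{remark}
The uniqueness in Theorem \ref{exist}(a) was not used, and it follows from Proposition \ref{rigid}. Indeed, let $\psi$ be the profile of any front, with speed $c'$. Then $L_{c'}\phi+f(z,\phi)=(c-c')\phi_s$ has a sign. So $\psi$ is a shift of $\phi$, and $c'=c$.
\end{remark}

\section{The ``ZFK'' and ``KPP'' cases: proof of formula (\ref{fzfk})}\label{s4}

Let $\kappa=\inf_{\varphi\in E}\sup R\varphi$. By Theorem \ref{exist}(b), there are fronts with speed $c^*(e)$ and with $u_t>0$. Their profiles and the shifts of these profiles lie in $E$ and satisfy $R\varphi\equiv c^*(e)$. It remains to prove that $\kappa\ge c^*(e)$.

\medskip
\textit{Step 1: truncation.} For $n\ge1$, let $\theta_n=1/(n+2)$ and
$$f_n(z,u)=f(z,u)\,\min\{1,(u/\theta_n-1)^+\}.$$
Each $f_n$ is of ``combustion'' type, and $f_n\nearrow f$ uniformly. Let $u_n$ be the corresponding front, with speed $c_n$ and profile $\phi_n$. We normalize it by $u_n(0,z_0)=1/2$, for a fixed $z_0\in\Omega$. For each $\varphi\in E$, the quantity $R\varphi$ is nondecreasing with respect to the nonlinearity. Theorem \ref{comb} therefore gives
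$$0<c_1\le c_2\le\dots\le\kappa\le c^*(e).$$
Let $\bar c=\lim c_n$. By Theorem \ref{exist}(b), it suffices to find a front for $f$ with speed $\bar c$ and with $u_t>0$.

\medskip
\textit{Step 2: the limit.} By parabolic estimates, a subsequence of $(u_n)$ converges locally uniformly in $\ro$ to a classical solution $0\le u\le1$ of (\ref{eq}), with $u_t\ge0$ and $u(0,z_0)=1/2$. Since $\bar c>0$, we have $u(t,z)=\phi^*(x\cdot e+\bar ct,z)$, where $\phi^*=\lim\phi_n$ is periodic in $x$ and nondecreasing in $s$.

By the same estimates, the limits $p^\pm=\phi^*(\pm\infty,\cdot)$ are periodic stationary solutions of (\ref{eq}). They are uniform by Dini's theorem. Integrating the equation over $C$ and using (\ref{q}), we get $\int_Cf(z,p^\pm)=0$, so $f(z,p^\pm)\equiv0$. Lemma \ref{smp}, applied to $\max p^\pm-p^\pm$, shows that $p^\pm$ are constants. Since $f$ is of ``ZFK'' type, these constants belong to $\{0,1\}$. As $p^-\le1/2\le p^+$, we obtain $p^-=0$ and $p^+=1$. Thus $u$ is a front.

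Finally, as $f$ is $C^{1,\delta}$, Schauder estimates allow us to differentiate (\ref{eq}) in $t$. So $\phi^*_s\in X$ and $L_{\bar c}\phi^*_s=-f_u(z,\phi^*)\phi^*_s\le K\phi^*_s$. Lemma \ref{smp} gives $\phi^*_s>0$, that is, $u_t>0$. Hence
$$c^*(e)\le\bar c\le\kappa\le c^*(e),$$
which proves (\ref{fzfk}).\hfill$\Box$

\appendix
\section{Appendix: every front with the minimal speed is increasing}

Let $f$ be of ``ZFK'' type. We check that every front with speed $c^*=c^*(e)$ satisfies $u_t>0$. Its profile then lies in $E$ and is a minimizer in (\ref{fzfk}), which is the last assertion of Theorem \ref{zfk}. Note that $f_u(\cdot,0)\ge0$.

Suppose first that $f_u(\cdot,0)\not\equiv0$. Integrating the eigenvalue equation over $C$ shows that the periodic conormal problem for $\nabla\cdot(A\nabla)+q\cdot\nabla+f_u(z,0)$ has a positive principal eigenvalue. In other words, the state $0$ is linearly unstable. Hamel \cite{H08} proved that, when $0$ is linearly unstable and $f$ is nonincreasing in $u$ near $1$, every pulsating front satisfies $u_t>0$. The case $f_u(\cdot,0)>0$ is already in \cite{BH}.

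In the remaining case, a weighted form of the proof of Proposition \ref{rigid} shows that every front with speed $c^*$ is a translate of the one built in Section \ref{s4}. The uniqueness of the critical front for degenerate nonlinearities was studied by Bu and He \cite{BuHe}. We give a direct proof under the present assumptions.

\begin{prop}
Assume that $f_u(\cdot,0)\equiv0$. Every transition $\psi$ such that $L_{c^*}\psi+f(z,\psi)\le0$ is a shift of $\phi^*$.
\end{prop}

\begin{proof}
\textit{Step 1: two weights.} By (\ref{q}), the Lax--Milgram theorem and elliptic regularity, the usual cell problem
$$\nabla\cdot\big(A(\nabla\chi+\te)\big)+q\cdot(\nabla\chi+\te)=0\ \hbox{ in }\Omega,\qquad\nu\cdot A(\nabla\chi+\te)=0\ \hbox{ on }\partial\Omega$$
has a periodic solution $\chi\in C^2(\Ob)$. Put $r=s+\chi(z)$ and $\beta=Dr\cdot ADr$. For $g\in C^2(\R)$, we have $g(r)\in X$ and $L_cg(r)=\beta g''(r)-cg'(r)$. Fix $\lambda>0$ with $4\lambda\max\beta\le c_1$, and let $\gamma=\lambda c_1/4$. For all $c\ge c_1$, the functions $h=e^{2\lambda r}$ and $H=(1+e^{-\lambda r})^{-1}$ satisfy
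$$L_ch\le-2\gamma h,\qquad L_cH\le-2\gamma H(1-H).$$
Choose $\eta\in(0,1)$ with $|f_u|\le\gamma$ on $\Ob\times[0,\eta]$. Then choose $B>\max|\chi|$ such that $\phi^*<\eta$ for $s\le-B$ and $\phi^*\ge1-\rho$ for $s\ge B$. Observe that $H\le1/2$ for $s\le-B$.

\medskip
\textit{Step 2: decay of $\phi^*$.} For large $n$ in the subsequence of Section \ref{s4}, we have $\phi_n\le\eta$ at $s=-B$, and hence for $s\le-B$. In this region, the definition of $f_n$ gives $f_n(z,\phi_n)\le2\gamma(\phi_n-\theta_n)^+$.

The function $(\phi_n-\theta_n)/h$ attains a positive maximum $M_n$. So $v_n=M_nh+\theta_n-\phi_n$ is nonnegative, has a zero, and is not identically zero. Moreover,
$$L_{c_n}v_n\le f_n(z,\phi_n)-2\gamma M_nh .$$
By Lemma \ref{smp}, the right-hand side is positive somewhere. It is nonpositive for $s\le-B$. Therefore $2\gamma M_n\inf_{s\ge-B}h<\max f$, and $(M_n)$ is bounded. In the limit, $\phi^*/h$ is bounded, so $\phi^*/H\to0$ uniformly as $s\to-\infty$.

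\medskip
\textit{Step 3: comparison.} Choose $\tau$ and $w=\phi^*-\psi^\tau$ as in Step 1 of the proof of Proposition \ref{rigid}. That step does not use $\theta$, so $w$ has a zero and (\ref{ff}) holds with $\phi=\phi^*$. Since $w^+/H\to0$ uniformly as $s\to\pm\infty$, the function $w/H$ attains its maximum $M\ge0$. Then $v=MH-w$ has a zero, $v\ge w^-$, and
$$L_{c^*}v\le M\,L_{c^*}H+f(z,\phi^*)-f(z,\psi^\tau).$$
For $s\ge-B$, the right-hand side is at most $Kw^-$, by (\ref{ff}). For $s\le-B$, it is at most $-\gamma MH+\gamma w^++Kw^-\le Kw^-$. Thus $L_{c^*}v\le Kv$ everywhere, and Lemma \ref{smp} gives $w\equiv MH$. Letting $s\to+\infty$, we find $M=0$.
\end{proof}

\end{document}
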